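\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{On the Bruhat covering property in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be an atom of a twisted involution $y$ in a Coxeter group, and let $t$ be a reflection such that $wt$ covers $w$. Marberg proved for involutions in affine symmetric groups that $y$ and $t$ determine the involution, if any, of which $wt$ is an atom. We extend this theorem to all twisted Coxeter systems. If $yt>y$, then $wt$ is always an atom, and we give a formula for its twisted involution in terms of $y$ and $t$ alone. In general, this twisted involution depends on $w$ only through a set of orthogonal roots, which in Marberg's setting is the same for all atoms. We then determine the finite twisted Coxeter systems in which Marberg's statement holds without modification.
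\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system with length function $\ell$, Bruhat order $<$, and Demazure product $\circ$. Let $w\mapsto w^*$ be an automorphism of order at most two preserving $S$. Each element $y$ of the set of \emph{twisted involutions} $I_*=\{y\in W: y^*=y^{-1}\}$ has the form $(w^*)^{-1}\circ w$. The shortest such elements $w$ are the \emph{atoms} of $y$, and they form a set $\cA(y)$. For a reflection $t$, write $w\lessdot wt$ if $\ell(wt)=\ell(w)+1$. The system $(W,S,*)$ has the \emph{Bruhat covering property} if, for each $y$ and $t$, at most one $z\in I_*$ satisfies $w\lessdot wt\in\cA(z)$ for some $w\in\cA(y)$.

Hamaker, Marberg, and Pawlowski \cite{HMP} proved this property for the symmetric group with $*=1$, where $z$ is given by the covering transformations of Incitti \cite{I}. It underlies their transition formula for involution Schubert polynomials. Marberg \cite[Theorem 1.1]{M} proved it for the affine symmetric group $\tilde S_n$ with $*=1$ and conjectured it in general. Marberg and Zhang \cite{MZ} sharpened the affine result with the help of a computer, and Chou and Hamaker \cite{CH} constructed similar transformations for $\mu$-involutions. All of this work concerns permutations.

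Our main result applies to every $(W,S,*)$. In Section~\ref{frame-sect} we attach to each atom $w$ a set $B(w)$ of pairwise orthogonal positive roots, its \emph{frame}. When $*=1$, the reflections in these roots multiply to $y$. Let $B_t(w)$ consist of the roots in $B(w)$ that are not orthogonal to the root of $t$. Definition~\ref{tau-def} gives an explicit element $\tau_t(y)\in I_*$, constructed from $y$ and $t$ alone.

\begin{theorem}\label{main-thm}
Let $(W,S,*)$ be arbitrary. Suppose $y\in I_*$, $w\in\cA(y)$, and $w\lessdot wt$.
\begin{enumerate}
\item[(a)] If $yt>y$ then $wt\in\cA(\tau_t(y))$.
\item[(b)] If $wt\in\cA(z)$, then $w't\in\cA(z)$ for every $w'\in\cA(y)$ with $w'\lessdot w't$ and $B_t(w')=B_t(w)$.
\end{enumerate}
\end{theorem}

Part (a) does not assume that $wt$ is an atom. Write $w_J$ for the longest element of a finite standard parabolic subgroup $W_J$.

\begin{corollary}\label{main-cor}
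Suppose there is no finite irreducible $W_J$ with $|J|\geq2$ and $s^*=w_Jsw_J$ for all $s\in J$. Then $(W,S,*)$ has the Bruhat covering property.
\end{corollary}

For $*=1$, the hypothesis says that the Coxeter diagram has no finite even label greater than two and no induced subdiagram of type $D_4$ or $H_3$. Marberg's theorem is the case of $\tilde S_n$. The corollary also covers the half-turn of the diagram of $\tilde S_{2n}$, and all right-angled groups with any $*$.

The condition on frames in Theorem~\ref{main-thm}(b) cannot be removed, so the conjecture in \cite{M} is false as stated. For finite groups we can say exactly when it holds. A superscript $2$ indicates that $*$ acts nontrivially, and its absence that $*$ acts trivially.

\begin{theorem}\label{finite-thm}
If $W$ is finite, then $(W,S,*)$ has the Bruhat covering property if and only if no $*$-stable irreducible factor has type ${}^2D_n$ ($n\geq5$), $D_n$ ($n\geq6$), ${}^2E_6$, $E_7$, or $E_8$.
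\end{theorem}

We do not obtain such a classification for infinite groups.

Theorem~\ref{main-thm}(a) is proved in Section~\ref{tau-sect}. For part (b), we show in Section~\ref{sub-sect} that covers of atoms can be computed in small reflection subgroups, and we analyse these subgroups in Section~\ref{star-sect}. Section~\ref{finite-sect} proves Theorem~\ref{finite-thm}, using explicit lists of atoms in types $B_2$, $B_3$, $D_4$, and $H_3$.

\section{Preliminaries}

We use \cite{BB} for standard facts. Each of our statements involves finitely many group elements at a time, so we may assume that $S$ is finite. Let $V$ be the geometric representation, with roots $\Phi=\Phi^+\sqcup-\Phi^+$ scaled so that $s_\alpha v=v-(v,\alpha)\alpha$. Let $\hgt$ be the linear function equal to $1$ on each simple root $\alpha_s$. Throughout, $\beta$ is the positive root of the reflection $t$.

Put $N(g)=\{\alpha>0:g\alpha<0\}$. For a set $\Gamma$ of orthogonal positive roots, let $s_\Gamma=\prod_{\gamma\in\Gamma}s_\gamma$. If $\Gamma\subset N(g)$, then multiplying $g$ by these reflections one at a time gives a decreasing Bruhat chain. If $\Gamma\cap N(g)=\varnothing$, the chain is increasing.

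Define $\sigma\in GL(V)$ by $\sigma\alpha_s=\alpha_{s^*}$, and transfer length and Bruhat order from $W$ to the coset $\sigma W$. \emph{From now on we identify $y\in I_*$ with $\sigma y$.} Thus $I_*$ is the set of involutions in $\sigma W$. A root $\gamma$ is \emph{real} for $y$ if $y\gamma=-\gamma$. The real roots form a finite root system $\Phi_y$.

Let $\delta(w)=\sigma\cdot((w^*)^{-1}\circ w)$. The map $\delta$ preserves Bruhat order, and the subword property of $\circ$ gives
\begin{equation}\label{sub-eq}
a^{-1}\sigma b\leq\delta(w)\qquad\text{whenever }a,b\leq w.
\end{equation}
The following facts are due to Richardson and Springer \cite{RS} and Hultman \cite{H1,H2,H3}. If $y=\delta(w)$ and $ws>w$ for some $s\in S$, then
\begin{equation}\label{rec-eq}
\delta(ws)=\begin{cases}y&\text{if }y\alpha_s<0,\\ ys&\text{if }y\alpha_s=\alpha_s,\\ sys&\text{otherwise,}\end{cases}
\end{equation}
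and the length increases by $0$, $1$, or $2$, respectively. The element $ws$ is an atom if and only if $w$ is an atom and $y\alpha_s>0$. In particular, prefixes of atoms are atoms. The poset $(I_*,<)$ is graded by the common length $\ellhat(y)$ of the atoms of $y$. Given $w\in\cA(z)$, we have $y\leq z$ if and only if some atom of $y$ is at most $w$. It follows that
\begin{equation}\label{squeeze-eq}
z\leq\delta(u)\text{ and }\ellhat(z)\geq\ell(u)\quad\Longrightarrow\quad u\in\cA(z).
\end{equation}

\begin{lemma}\label{cover-lem}
We have $w\lessdot wt$ if and only if $\beta\notin N(w)$ and, for each $\rho\in N(t)\setminus\{\beta\}$, one of $\rho$ and $-t\rho$ belongs to $N(w)$.
\end{lemma}

\begin{proof}
The pairs $\{\rho,-t\rho\}$ partition $N(t)\setminus\{\beta\}$, and each sums to a positive multiple of $\beta$. If $\beta\notin N(w)$, then $N(w)$ therefore contains at most one root from each pair. Now use the identity $\ell(wt)=\ell(w)+\ell(t)-2|N(w)\cap N(t)|$.
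\end{proof}

For $K\subset S$, the \emph{$K$-part} of $w$ is the element $q\in W_K$ with $w=qv$ and $v$ minimal in $W_Kv$. Suppose $K=K^*$ and $W_K$ is finite. A \emph{$K$-move} replaces a $K$-part lying in $\cA(\sigma w_K)$ by another element of that set. Such a move preserves $\ell$ and $\delta$.

\begin{theorem}[{Hansson and Hultman \cite[Theorem 1.2]{HH}}]\label{word-thm}
Any two atoms of $y$ are connected by $K$-moves with $K$ of type ${}^2A_3$, $B_3$, $D_4$, $H_3$, $I_2(m)$ for $m\geq3$, or ${}^2I_2(m)$ for $m\geq2$.
\end{theorem}

\section{Frames}\label{frame-sect}

Let $w=s_1\cdots s_l$ be a reduced expression for an atom of $y$. Set
\[
y_j=\delta(s_1\cdots s_j),\qquad v_j=s_{j+1}\cdots s_l,\qquad \theta_j=v_j^{-1}y_jv_j,\qquad \rho_j=v_j^{-1}\alpha_{s_j}.
\]
Then $\theta_0=w^{-1}\sigma w$, $\theta_l=y$, and $N(w)=\{\rho_1,\dots,\rho_l\}$. By \eqref{rec-eq}, either $\theta_{j-1}\rho_j=\rho_j$ and $\theta_j=\theta_{j-1}s_{\rho_j}$, or $\theta_{j-1}\rho_j\neq\pm\rho_j$ and $\theta_j=\theta_{j-1}$.

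\begin{definition}
The \emph{frame} $B(w)$ is the set of roots $\rho_j$ for which the first alternative holds.
\end{definition}

In classical types, frames are closely related to the shapes of atoms studied in \cite{HM,M2}.

\begin{lemma}\label{frame-lem}
The set $B(w)$ does not depend on the reduced expression. Its roots are pairwise orthogonal, real for $y$, and fixed by $w^{-1}\sigma w$. Moreover,
\[
y=w^{-1}\sigma w\,s_{B(w)},\qquad \ell(y)=2\ell(w)-|B(w)|,\qquad N(w)\subset N(y).
\]
\end{lemma}

\begin{proof}
Each new frame root $\rho_j$ is fixed by $\theta_{j-1}$, so it is orthogonal to the $(-1)$-eigenspace of $\theta_{j-1}$. Together they span the $(-1)$-eigenspace of $\theta_j$. This gives the assertions about the roots and the two equations. The inclusion holds because $w$ is a suffix of $(w^*)^{-1}\circ w$.

Consider a braid relation in positions $i+1,\dots,i+m$. It changes neither $\theta_i$ and $\theta_{i+m}$ nor the frame roots from other positions. The frame roots from these positions lie in a plane, and their reflections multiply to $\theta_i\theta_{i+m}$. They are therefore unchanged if there is at most one of them. If there are two, then $y_i$ fixes both simple roots involved, so $2m-2=\ell(y_{i+m})-\ell(y_i)\leq m$. Thus $m=2$, and the relation only swaps the two roots.
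\end{proof}

\begin{lemma}\label{move-lem}
Suppose the positive real roots of $y$ are pairwise orthogonal. Then every atom of $y$ has frame $\Phi_y\cap\Phi^+$. Any two atoms are connected by moves of type $I_2(m)$ with $m$ odd or ${}^2I_2(m)$ with $m$ even. These exchange the two alternating words of length $(m+1)/2$ or $m/2$, respectively.
\end{lemma}

\begin{proof}
The involution $ys_{B(w)}$ is conjugate to $\sigma$, so it has no real roots. This proves the first claim. For the other types in Theorem~\ref{word-thm}, the irreducible root system of $W_K$ is real for $\sigma w_K$. As the $(-1)$-eigenspaces of the $\theta_j$ increase, such a move would embed this system in $\Phi_y$.
\end{proof}

\section{Reflection subgroups}\label{sub-sect}

Let $W'$ be a reflection subgroup with root system $\Phi'$. By results of Dyer \cite{D}, $W'$ has canonical Coxeter generators $S'$ for which $\Phi'\cap\Phi^+$ is the positive system. A set of positive roots is the simple system of the subgroup it generates if this is true of each of its two-element subsets. Each $w\in W$ factors uniquely as $w=g\bar w$, where $\bar w\in W'$ and $N(g)\cap\Phi'=\varnothing$. The element $\bar w$ has the same inversions in $\Phi'$ as $w$, and $\overline{wt}=\bar wt$ for $t\in W'$. This is the pattern map of Billey and Braden \cite{BiBr}. We use it in place of the standardisation of permutations in \cite{HMP,M}.

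If $y\in I_*$ normalises $W'$, then $yW'$ contains a unique element $\sigma'$ preserving $\Phi'\cap\Phi^+$. It is an involution, so it makes $(W',S')$ a twisted Coxeter system whose twisted involutions are the involutions in $yW'$. Write $\delta'$ and $\cA'$ for the corresponding objects. A Bruhat relation in this system also holds in $\sigma W$.

Say that $W'$ is \emph{adapted} to $w\in\cA(y)$ if $y$ normalises $W'$ and each root of $B(w)$ either belongs to $\Phi'$ or is orthogonal to $\Phi'$.

\begin{proposition}\label{local-prop}
Suppose $W'$ is adapted to $w\in\cA(y)$.
\begin{enumerate}
\item[(a)] The element $\bar w$ belongs to $\cA'(y)$ and has frame $B(w)\cap\Phi'$.
\item[(b)] If $t\in W'$ and $w\lessdot wt\in\cA(z)$, then $z\in yW'$ and $\bar w\lessdot\bar wt\in\cA'(z)$.
\item[(c)] If $t\in W'$ then $\delta'(\bar wt)\leq\delta(wt)$.
\end{enumerate}
\end{proposition}

\begin{proof}
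Adjoining the roots of $B(w)\setminus\Phi'$ adds direct factors of order two to $W'$. The patterns of $w$ and $wt$ agree in these factors. We may therefore assume $B(w)\subset\Phi'$.

(a) Induct on $\ell(w)$, the case $w=1$ being clear. Choose $s\in S$ with $ws<w$. Then $sW's$ is adapted to $ws$. If $s\in W'$, then $s\in S'$, and the claim follows from \eqref{rec-eq} in $W'$. If $s\notin W'$, then $\delta(ws)=sys$. In this case conjugation by $s$ identifies the twisted systems on $W'$ and $sW's$, together with their positive roots, and matches the patterns of $w$ and $ws$.

(b) Let $u=wt$. We show by induction that $B(u)\subset\Phi'$. Choose $s\in S$ with $us<u$. If $s=t$, then $B(u)\subset tB(w)\cup\{\beta\}\subset\Phi'$. Otherwise the lifting property gives $ws<w$ and $ws\lessdot us$. By induction, $B(us)\subset s\Phi'$.

It remains to exclude the case in which $\alpha_s\in B(u)$ and $s\notin W'$. Here $y_1=\delta(ws)$ equals $sys$, while $z_1=\delta(us)$ commutes with $s$. By (a), the patterns of $ws$ and $us$ in $sW's$ are atoms of $y_1$ and $z_1$. Hence $y_1<z_1$ in the system on $sW's$. Conjugating by $s$ gives $y<z_1$ in the system on $W'$, and so in $I_*$. This is impossible, since $\ellhat(y)=\ellhat(z_1)$.

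Thus $B(u)\subset\Phi'$. Lemma~\ref{frame-lem} gives
\begin{equation}\label{z-eq}
z=t\,y s_{B(w)}\,t\,s_{B(u)},
\end{equation}
so $z\in yW'$. Now apply (a) to $u$, and use Lemma~\ref{cover-lem} to see that $\bar w\lessdot\bar wt$.

(c) Write $w=g\bar w$. By (a), $w^{-1}\sigma w=ys_{B(w)}=\bar w^{-1}\sigma'\bar w$, so $\sigma'=g^{-1}\sigma g$. There are $a,b\leq\bar wt$ in $W'$ with $\delta'(\bar wt)=a^{-1}\sigma'b=(ga)^{-1}\sigma(gb)$. As $ga,gb\leq wt$, the claim follows from \eqref{sub-eq}.
\end{proof}

\section{Covering transformations}\label{tau-sect}

For each reflection $t$, fix any reduced expression $t=r_k\cdots r_2r_1$.

\begin{definition}\label{tau-def}
Let $y\in I_*$ with $yt>y$. Read $N(t)$ in the order $\alpha_{r_1},r_1\alpha_{r_2},r_1r_2\alpha_{r_3},\dots$. Keep a root if it is real for $y$ and orthogonal to all roots already kept. Let $\Gamma$ be the resulting set, let $\theta=ys_\Gamma$, and define
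\[
\tau_t(y)=\begin{cases}\theta t&\text{if }\theta\beta=\beta,\\ t\theta t&\text{otherwise.}\end{cases}
\]
\end{definition}

\begin{example}
Let $y=(1,2)(3,4)\in S_4$ and $*=1$. For $t=(2,3)$, $(1,3)$, and $(1,4)$ we get $\theta=y$, $(3,4)$, and $1$. The values of $\tau_t(y)$ are $(1,3)(2,4)$, $(1,4)$, and $(1,4)$, in agreement with \cite{HMP}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main-thm}(a)]
Put $u=wt$ and $\tau=\tau_t(y)$. We prove that $y<\tau\leq\delta(u)$, which suffices by \eqref{squeeze-eq}.

We first show that $\Gamma=B(w)\cap N(t)$. If $\gamma\in N(t)$ is real, then $-t\gamma=c\beta-\gamma$ with $c>0$, and $y(-t\gamma)=c\,y\beta+\gamma>0$. Hence $-t\gamma\notin N(w)$, so $\gamma\in N(w)$ by Lemma~\ref{cover-lem}. Take patterns in the adapted subgroup with root system $\Phi_y$. We have just shown that $\bar t$ is a suffix of $\bar w$. The chosen order on $N(t)\cap\Phi_y$ comes from a reduced expression for $\bar t$, which we extend on the left to one for $\bar w$. Reading this expression from right to left, a root enters the frame exactly when it is orthogonal to those already in it, because $y=-1$ on $\Phi_y$. The claim now follows from Proposition~\ref{local-prop}(a).

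Let $B^+=B(w)\setminus\Gamma$. Then $tB^+\subset N(u)$, so $u'=us_{tB^+}$ satisfies $u'\leq u$ and $\ell(u')\leq\ell(u)-|B^+|$. Lemma~\ref{frame-lem} gives $t\theta t=u^{-1}\sigma u'$. If $\theta\beta=\beta$, then $\beta$ is orthogonal to $B^+$, so $u't\leq u$ and $\tau=u^{-1}\sigma u't$. In both cases $\tau\leq\delta(u)$ by \eqref{sub-eq}.

We have $y<ty$, and $ty\gamma=-t\gamma>0$ for $\gamma\in\Gamma$. Thus $y<t\theta$ and
\[
\ell(t\theta)\geq\ell(y)+1+|\Gamma|=\ell(w)+\ell(u)-|B^+|\geq\ell(w)+\ell(u').
\]
Since $t\theta=(u')^{-1}\sigma w$, this product is length-additive, and so $N(w)\subset N(t\theta)$.

The root $\beta_1=\theta\beta=y\beta+\sum_{\gamma\in\Gamma}(\beta,\gamma)\gamma$ is positive. If $\beta_1=\beta$ then $\tau=t\theta$, and if $t\beta_1>0$ then $\tau>t\theta$. It remains to rule out $\beta_1\in N(t)\setminus\{\beta\}$.

In the notation of Section~\ref{frame-sect}, let $K_j=\{\rho\in\Phi:v_j\rho>0,\ v_j\theta_j\rho>0\}$. This set is $\theta_j$-stable, and $\beta\in K_l$. If $\alpha$ and $y_j\alpha$ are both positive, then neither equals $\alpha_{s_j}$. So \eqref{rec-eq} gives $K_j\subset K_{j-1}$. Therefore $\theta_{j_1}\cdots\theta_{j_r}\beta\in K_0$ whenever $j_1<\dots<j_r$. The $\theta_j$ are commuting involutions, and each frame reflection has the form $\theta_{j-1}\theta_j$, so $\theta$ is such a product. Hence $\beta_1\notin N(w)$.

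Suppose $\beta_1\in N(t)\setminus\{\beta\}$. By Lemma~\ref{cover-lem}, $\beta_2=-t\beta_1$ lies in $N(w)$. Order the positive roots in the plane of $\beta$ and $\beta_1$ by angle, so that $\beta_2\prec\beta\prec\beta_1$. As $w$ inverts $\beta_2$ but not $\beta$, it inverts every $\rho\preceq\beta_2$. The element $t\theta$ inverts these roots and $\beta_1$, so it inverts every $\rho\preceq\beta_1$. Now $-t\theta$ has determinant one on the plane and sends $\beta_1$ to $\beta$. It thus maps the finite set $\{\rho\preceq\beta_1\}$ injectively into its proper subset $\{\rho\preceq\beta\}$, a contradiction.
\end{proof}

\section{Star-shaped diagrams}\label{star-sect}

Call a pair $(\Delta,\eta)$ \emph{generating} for $y$ if $\Delta$ is a set of orthogonal real roots, $\eta$ is a root, and the reflections in $\Delta\cup\{\eta,y\eta\}$ generate $W$.

\begin{lemma}\label{star-lem}
Suppose $y$ has a generating pair and $y\neq-1$. Then $S=J\sqcup\{s,s^*\}$, where possibly $s=s^*$, and the elements of $J$ commute and are fixed by $*$. The positive real roots of $y$ are pairwise orthogonal.
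\end{lemma}

\begin{proof}
The space $V$ is spanned by $\Delta\cup\{\eta,y\eta\}$, so the $(-1)$-eigenspace $V^-$ of $y$ is a hyperplane. We choose a linear function $h$ with kernel $V^-$ as follows. Take a linear function $p$ that is positive on the simple roots and does not vanish on the fixed line of $y$, and set $h(v)=p(v+yv)$. Then $h\geq p$ on $\Phi^+\setminus N(y)$. Since bounded sets contain finitely many roots \cite{HLR}, only finitely many roots have $|h|$ below any given bound.

Among generating pairs with $h(\eta)>0$, maximise $|\Delta|$ and then minimise $h(\eta)$. Change signs in $\Delta$ so that $(\eta,\gamma)\leq0$ for all $\gamma\in\Delta$. The involution $\theta=ys_\Delta$ fixes $\Delta$ and preserves $h$. Put $\eta'=\theta\eta$ and $\Pi=\Delta\cup\{\eta,\eta'\}$.

Choose a generic linear function $f$ that is positive on $\Delta$. Let $C$ be the set of roots on which $(h,f)$ is lexicographically positive. As $\Phi^+\setminus C$ is finite, $C=g\Phi^+$ for some $g\in W$. We claim that any two roots in $\Pi$ are simple, relative to $C$, in the dihedral system they generate. Recall that the nonzero coefficients of a positive dihedral root are at least one.

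Consider $\gamma\in\Delta$ and $\eta$. The root $\gamma$ is simple; let $\eta_0$ be the other simple root. Then $(\Delta,\eta_0)$ is generating, so minimality gives $h(\eta)=h(\eta_0)$. Hence $\eta\in\{\eta_0,s_\gamma\eta_0\}$, and $(\eta,\gamma)\leq0$ forces $\eta=\eta_0$. The same argument applies to $\gamma$ and $\eta'$.

Suppose $\eta\neq\eta'$. A real root in their dihedral system would be proportional to $\eta-\eta'$, hence orthogonal to $\Delta$, contrary to maximality. So $h$ is positive on both simple roots, and $\theta$ exchanges them. Each of them forms a generating pair with $\Delta$. By minimality they are $\eta$ and $\eta'$.

By Dyer's criterion, $\Pi$ is the simple system of $C$. Since $\theta$ preserves $\Pi$, we have $g^{-1}\theta g=\sigma$. This gives the description of $S$, and $\Phi_y=\Phi\cap\ker h=\pm\Delta$.
\end{proof}

\begin{proposition}\label{star-prop}
Suppose $y$ has a generating pair. If $w,w'\in\cA(y)$, $w\lessdot wt\in\cA(z)$, and $w'\lessdot w't$, then $w't\in\cA(z)$.
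\end{proposition}

\begin{proof}
Assume $w\neq w'$. As $y<z$ we have $y\neq-1$, so Lemmas~\ref{star-lem} and \ref{move-lem} apply.

Suppose $s\neq s^*$. The only possible move has $K=\{s,s^*\}$ and even $m=m(s,s^*)$, so $w'=w_Kw$. Since $wt$ and $w_Kwt$ have equal length, their $K$-parts have length $m/2$. They therefore differ by a move, as required.

Now suppose $s=s^*$. Each move has the form $K_i=\{s,c_i\}$, where $c_i\in J$ and $m_i=m(s,c_i)$ is odd. Write $\alpha_i=\alpha_{c_i}$ and $a_i=2\cos(\pi/m_i)$. For two such generators, let $L=\{c_1,s,c_2\}$. Either $a_1^2+a_2^2\geq4$, or $L$ has type $A_3$ or $H_3$. Atoms in these two types have length at most $4$ and $9$, respectively.

We claim that no atom $x$ begins with both $c_1s$ and $c_2s$. Otherwise $N(x^{-1})$ contains all roots in the cone on $\alpha_1$, $\alpha_2$, $c_1\alpha_s$, and $c_2\alpha_s$. As $(c_1\alpha_s,c_2\alpha_s)=2-a_1^2-a_2^2$, there are infinitely many such roots if $a_1^2+a_2^2\geq4$. In types $A_3$ and $H_3$ there are $5$ and $11$, so the $L$-part of $x$ is too long to be an atom. This proves the claim.

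An atom also cannot have both $s$ and $c_i$ as left descents. So an atom beginning with $c_is$ admits at most one move. Every move involves such an atom, so the graph of moves on $\cA(y)$ is a star.

Next consider one move, from $x$ to $x'$, in a subgroup $W_K$ of type $I_2(m)$. Let $p$ be the $K$-part of $x$ and $r$ its first letter, so that $x'=w_Krx$. Assume $x\lessdot xt$, and let $q$ be the $K$-part of $xt$. The $K$-part of $x't$ is $w_Krq$, which has length $m-\ell(rq)$. We obtain $x$ by deleting a letter from $xt$, either inside or outside $q$. This gives two cases:
\begin{enumerate}
\item[(i)] We have $\ell(q)=(m+3)/2$. Then $xt$ is not an atom, and $x't<x'$.
\item[(ii)] The element $q$ is a prefix of $p$. Then $d=\ell(x't)-\ell(xt)$ equals $m-1$ if $q=1$, and $m+1-2\ell(q)$ otherwise. So $d\geq0$, and if $d=0$ then $xt$ and $x't$ differ by a move.
\end{enumerate}
This proves the proposition when $w$ and $w'$ are adjacent.

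Otherwise $w$ and $w'$ are joined to the centre $w_\circ$ of the star by a $K_1$-move and a $K_2$-move. Put $u_1=wt$, $u_2=w't$, and $U=w_\circ t$. Case (ii) holds for $w$, so $U>w_\circ$, and then case (ii) also holds for $w'$. The value of $d$ is the same for both, and we may assume $d>0$. If $q_i$ is the $K_i$-part of $u_i$, then that of $U$ is $sw_{K_i}q_i$. This element has $s$ as a left descent if and only if $q_i\neq1$.

Suppose $sU>U$. Then $q_1=q_2=1$, so $m_1=m_2$ and every element of $L$ is a left descent of $sU$. Thus $W_L$ is finite, of type $A_3$. The $L$-parts of $u_i=w_{K_i}sU$ are $c_2sc_1$ and $c_1sc_2$. These are atoms of the same involution, so $\delta(u_1)=\delta(u_2)$.

Suppose $sU<U$. Then $U$ begins with an alternating word $sc_is\cdots$ of length at least $(m_i+3)/2$ for both $i$. The cone on $N(U^{-1})$ therefore contains the vectors $2\alpha_i+a_i\alpha_s$, which are orthogonal to $\alpha_s$. Let $\xi=\sum_{i=1}^2a_i(2\alpha_i+a_i\alpha_s)$, so that $(\xi,\alpha_i)=a_i(4-a_1^2-a_2^2)$. If $a_1^2+a_2^2\geq4$, then $\xi$ pairs nonpositively with every simple root. In that case $\hgt(g\xi)\geq\hgt(\xi)>0$ for all $g\in W$, which is false for $g=U^{-1}$.

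After possibly exchanging the indices, we therefore have $m_1=3$, $m_2\in\{3,5\}$, and $d=2$. If $m_2=5$, then $N(U^{-1})$ contains $\alpha_1$, $\alpha_s$, and $c_2\alpha_s$. It then contains all $14$ positive roots of $W_L$ other than $\alpha_2$. The $L$-parts of $u_1$ and $u_2$ have length at least $12$, although one of them is an atom. This is impossible, so $m_2=3$ and the $L$-part of $U$ is $w_L$. The $L$-parts of $u_1$ and $u_2$ now have length $4$ and are exchanged by the symmetry of $L$. One is an atom, necessarily of $w_L$, so both are. Again $\delta(u_1)=\delta(u_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}(b)]
Let $W'$ be generated by $t$, $yty$, and the reflections in $B_t(w)=B_t(w')$. It is adapted to both atoms, and $y$ has a generating pair in $W'$. Proposition~\ref{local-prop} and Lemma~\ref{cover-lem} give $\bar w,\bar w'\in\cA'(y)$, $\bar w\lessdot\bar wt\in\cA'(z)$, and $\bar w'\lessdot\bar w't$. Apply Proposition~\ref{star-prop} to $W'$ in its own geometric representation. It gives $\delta'(\bar w't)=z$. Hence $z\leq\delta(w't)$ by Proposition~\ref{local-prop}(c), and \eqref{squeeze-eq} finishes the proof.
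\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
By Lemma~\ref{move-lem} and Theorem~\ref{main-thm}(b), it suffices to show that the positive real roots of each $y$ are orthogonal. We may take $y$ of minimal length in its $W$-conjugacy class. Let $J$ be its descent set. By \eqref{rec-eq}, $\alpha_s$ is real for $s\in J$. The $y$-invariant function $\hgt(v+yv)$ vanishes on these simple roots and is positive on the others. Thus $\Phi_y$ is the root system of $W_J$, and $y=\sigma w_J$. Since $y$ negates $\Phi_y$, the hypothesis forces each component of $J$ to be a single node.
\end{proof}

\section{Finite groups}\label{finite-sect}

In the classical types we use the positive roots $e_j\pm e_i$ for $j>i$, together with $e_i$ in type $B$. For vectors $v$ and $v'$, we write $v>v'$ to mean $\hgt(v)>\hgt(v')$.

\begin{proposition}\label{fail-prop}
The Bruhat covering property fails in each type listed in Theorem~\ref{finite-thm}.
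\end{proposition}

\begin{proof}
In type ${}^2D_5$, the operator $\sigma$ changes the sign of $e_1$. Let $\beta=e_5+e_4$, and consider the following signed permutations:
\[
\begin{array}{c|c|c|c|c}
u&u^{-1}&\ell(u)&B&u^{-1}\sigma u\,s_B\\ \hline
w&[1,2,-4,5,-3]&10&e_4\pm e_2,\ e_5+e_3&-(3,5)\\
w'&[4,5,-3,1,-2]&10&e_2\pm e_1,\ e_5+e_3&-(3,5)\\
wt&[1,2,5,-4,-3]&11&e_3\pm e_2,\ e_5+e_4&-(4,5)\\
w't&[-5,-4,-3,1,-2]&11&e_2\pm e_1,\ e_4+e_3&-(3,4)
\end{array}
\]
In each row $B\subset N(u)$. The involutions in the last column have lengths $17,17,19,19$. Their $(-1)$-eigenspaces have dimension four, so their frames have three elements and their ranks $\ellhat$ are $10,10,11,11$. By \eqref{sub-eq} and \eqref{squeeze-eq}, each $u$ is an atom of the involution in its row. So the property fails for $y=-(3,5)$.

In types $D_6$ and ${}^2E_6$ we have $-1\in\sigma W$. Choose $J\subset S$ of type $D_5$. The twisted involution $-w_J$ permutes the simple roots of $J$ nontrivially. By \eqref{rec-eq}, multiplying the four elements above on the left by an atom of $-w_J$ gives another counterexample. Each remaining type has a $*$-stable standard parabolic subgroup of type ${}^2D_5$ or $D_6$.
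\end{proof}

For the converse we need some information about small groups. In type $B_2$, inspection shows the following:
\begin{equation}\label{b2-eq}
\parbox{0.82\textwidth}{An atom of $-s_\lambda$, where $\lambda>0$, inverts no root $\rho$ with $(\rho,\lambda)>0$. An atom of $-1$ does not invert the simple root outside its frame.}
\end{equation}

\begin{lemma}\label{small-lem}
Let $W$ have type $B_3$ or $D_4$. Let $x=s_\lambda$, with $\lambda>0$, be conjugate to the generator $s_0$ at the central node, and let $y=-x$.
\begin{enumerate}
\item[(a)] Unless $x$ is the generator at an end node, $y$ has a unique atom. Its inversions are the positive roots $\rho$ with $(\rho,\lambda)\leq0$.
\item[(b)] Suppose $x\notin S$, $yt<y$, $w\in\cA(y)$, and $w\lessdot wt\in\cA(-x')$. Then $(\beta,\lambda)>0$ and $x\beta>0$. Moreover, $x'$ is the product of the end generators that occur in $x$.
\end{enumerate}
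\end{lemma}

\begin{proof}
Let $e$ be the product of all end generators. The involutions in (a) have the atoms $e$ and $es_0e'$, where $e'$ is any product of distinct end generators. These have the stated inversions and admit none of the moves in Lemma~\ref{move-lem}.

In (b), the inequalities hold because $\beta\in N(y)\setminus N(w)$. This also shows $w\neq e$, so $w=es_0e'$ and $x$ has the atom $s_0(ee')$. Deleting a letter from this atom gives an atom of $x'$. If the deleted letter is an end generator $r$, then by (a) the only atom of $-x'$ is $wr$. This would give $t=r$ and $yt>y$. So the deleted letter is $s_0$.
\end{proof}

In type $D_4$ we record what this means in terms of the frame $\{\gamma_1,\gamma_2,\gamma_3\}$. The reflection $x$ is an end generator if and only if some $\gamma_i$ exceeds the sum of $\lambda$ and the other two. In (b), the pairs $(\hgt\lambda,\hgt\beta)$ are $(2,3)$, $(2,5)$, $(3,4)$, $(3,5)$, and $(4,5)$, and each determines $(\lambda,\beta)$ up to symmetry. Checking these five pairs gives:
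\begin{equation}\label{d4-eq}
\parbox{0.82\textwidth}{We have $\beta=\frac12(\lambda\pm\gamma_1\pm\gamma_2\pm\gamma_3)$ with at most one minus sign. A root carrying a minus sign lies below another $\gamma_i$ in the root poset. If all signs are positive, then $x'$ is the product of the reflections in the positive roots of the form $\gamma_i+\lambda-\beta$.}
\end{equation}

In type $H_3$, let $a,b,c$ denote both the generators and the simple roots, with $m(a,b)=3$ and $m(b,c)=5$. Let $\ph$ be the golden ratio. In the basis $a,b,c$, name the roots
\[
h=(\ph,2\ph,\ph^2),\quad m=(\ph,\ph,1),\quad n=(1,\ph^2,\ph^2),\quad p=(\ph,\ph,\ph),\quad q=(0,\ph,1),\quad r=(1,\ph^2,\ph).
\]
Given $\lambda>0$, order the two positive roots orthogonal to it as $(\xi,\eta)$ so that the roots $\rho\neq\lambda$ with $(\rho,\lambda)>0$ are
\[
X_{\epsilon\epsilon'}=\tfrac12(\ph^{-1}\lambda+\epsilon\xi+\epsilon'\ph\eta),\quad
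Y_{\epsilon\epsilon'}=\tfrac12(\lambda+\epsilon\ph\xi+\epsilon'\ph^{-1}\eta),\quad
Z_{\epsilon\epsilon'}=\tfrac12(\ph\lambda+\epsilon\ph^{-1}\xi+\epsilon'\eta)
\]
for signs $\epsilon,\epsilon'$.

\begin{lemma}\label{h3-lem}
Let $W$ have type $H_3$, and let $x=s_\lambda$, $y=-x$, and $w\in\cA(y)$.
\begin{enumerate}
\item[(a)] We have $x\in S$ if $Y_{+-}<0$, or $Z_{-+}<0$, or both $Y_{-+}<0$ and $Z_{+-}<0$.
\item[(b)] Of the twelve roots above, only $X_{++}$, $Y_{++}$, and $Z_{++}$ can lie in $N(w)$. If $Y_{++}\in N(w)$, then $Y_{+-}<0$ or $Z_{-+}<0$. If $X_{++}\in N(w)$ and $Y_{+-}>0$, then $-X_{-+}\in\Phi^+\setminus N(w)$.
\item[(c)] Suppose $x\notin S$, $yt<y$, and $w\lessdot wt\in\cA(-x')$. Then $\beta$ is one of
\[
X_{+-},\qquad X_{-+},\qquad X_{++}\text{ with }X_{-+}>0,\qquad Y_{++}\text{ with }X_{-+}<0,\qquad Y_{+-}\text{ with }X_{+-}<0.
\]
If $\beta=X_{+-}$, or if $\beta=X_{-+}$ and $Y_{-+}<0$, then $x'=txt$.
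\item[(d)] An atom of $-1$ either has frame $\{a,c,h\}$ and inverts none of $b,q,r$, or has frame $\{b,m,n\}$ and inverts none of $a,c,p$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is a direct enumeration, whose data we list. Write $(\lambda,\xi,\eta)=g^{-1}(h,a,c)$, so that $acg\in\cA(y)$. The fifteen values of $g$ are $1$, the eleven elements in the table below, and $bacbca$, $bacbcb$, $bcbcab$. The last three are those with $x\in S$. Applying the moves of Lemma~\ref{move-lem} gives the remaining atoms:
\begin{itemize}
\item $bacbcb$ for $g=bcbc$, and $bacbcba$ for $g=bcbca$;
\item $bacbcbab$ and $cbcabcba$ for $g=bcbcab$;
\item $bacbacbc$ and $abcbacbc$ for $g=bacbcb$.
\end{itemize}
Deleting one letter from the atoms of each involution covering $y$ gives these roots $\beta$ with $yt<y$:
\[
\begin{array}{l|l}
g&\beta\\ \hline
b,\ bc,\ bcb,\ bcba&X_{++}\\
ba,\ bac,\ bacb,\ bacbc&X_{++},\ X_{-+}\\
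bacba&X_{++},\ X_{-+},\ Y_{+-}\\
bcbc,\ bcbca&X_{+-},\ Y_{++}
\end{array}
\]
For $\beta=X_{++},X_{-+},X_{+-},Y_{+-}$ we have $w=acg$ and $wt=bacg$, $abcg$, $cbag$, $cbcbag$, respectively. For $\beta=Y_{++}$, the atom $w$ is the one different from $acg$, and $wt=cw$. Finally, the atoms of $-1$ are $abcbcabac$, $bacbcabac$, $cbcabcbac$, and $acbacbcab$. Each assertion is read off from the inversion sets of these words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite-thm}]
Proposition~\ref{fail-prop} gives one direction. Suppose $W$ has no factor in the list, but $w,w'\in\cA(y)$ satisfy $w\lessdot wt\in\cA(z)$ and $w'\lessdot w't\in\cA(z')$ with $z\neq z'$. By Theorem~\ref{main-thm}, $yt<y$ and $B_t(w)\neq B_t(w')$. The root $\beta$ is not real, by Proposition~\ref{local-prop}(b) applied to $\Phi_y$.

Let $V^-$ be the $(-1)$-eigenspace of $y$. The roots in $V^-+\mathbb R\beta$ define a parabolic subgroup adapted to both atoms. Its irreducible factor containing $t$ has a real root, so it is $y$-stable and also adapted. By Proposition~\ref{local-prop} we may replace $W$ by this factor. Then $x=-y$ is an orthogonal reflection of $V$. The positive roots it fixes are not pairwise orthogonal, by Lemma~\ref{move-lem}.

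If $x\notin W$, then $W$ has index two in the irreducible reflection group $\langle W,x\rangle$, which has rank at least three. So $W$ has type $D_n$ and $x$ is a sign change. If $x\in W$, then $W$ has type $A_n$, $B_n$, $F_4$, or $H_4$. Indeed, $D_4$ and $H_3$ are excluded by orthogonality. Any other type contains $D_5$, so by hypothesis it arises inside an untwisted factor $D_5$ or $E_6$. Then $W$ has type $D_5$ or $E_6$ and contains $y$, contradicting $xy=-1\notin W$.

Negation reverses Bruhat order, so $x'=-z$ is covered by $x$ among the involutions in $xW$. We obtain a contradiction by showing that $w$ and $w'$ give the same $x'$. If $x'=1$, then $x\in S$ has only one lower cover. Hence $x$ is not a canonical generator of any subgroup that contains $x$ and $t$ and is adapted to one of the two atoms. Write $x=s_\lambda$ with $\lambda>0$. Since $yt<y$, we have $x\beta>0$.

\medskip\noindent\emph{Type $A_n$.}
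Let $x=(i,j)$ with $i<j$. Its lower covers are $(i,l)(l+1,j)$ for $i\leq l<j$, where trivial cycles are omitted. We have $t=(i,k)$ or $t=(j,k)$ with $k\notin[i,j]$; by symmetry assume the former. By \eqref{z-eq}, $x'$ is obtained from $txs_{B(w)}t$ by removing $2$-cycles. The cycle $(j,k)$ must be removed because $x'<x$. So $x'$ fixes $j$, and $x'=(i,j-1)$.

\medskip\noindent\emph{Sign changes in types $B_n$ and $D_n$.}
Let $\lambda=e_i$. Then $\beta=e_k\pm e_i$ with $k>i$, and $x'$ fixes $e_k$ because $x'<x$. Up to sign, $B_t(w)$ is contained in $\{e_k\}$ or in $\{e_k\pm e_l\}$ for one index $l$. Apply Proposition~\ref{local-prop}(b) to the subgroup generated by $t$, $yty$, and the reflections in $B_t(w)$. In the first case we get $x'=1$. In the second, $x'$ moves only the coordinates $i$ and $l$, and it changes an odd number of signs. Thus $x'=s_{e_l}$, and $l=i-1$ since $x$ covers $x'$.

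\medskip\noindent\emph{Long roots in type $B_n$.}
Let $\lambda=e_j\pm e_i$ with $i<j$. Each frame is a basis of $\lambda^\perp$ and contains $e_j\mp e_i$. As $B_t(w)\neq B_t(w')$, the root $\beta$ involves a third index $l$. The frame of $w$ contains $e_l$ or, up to sign, both roots $e_l\pm e_k$ for some $k$. Accordingly, the subgroup $B_3$ on $\{i,j,l\}$ or $D_4$ on $\{i,j,k,l\}$ is adapted. Write $[i]=s_{e_i}$ and $[i,j]=s_{e_i+e_j}$. Lemma~\ref{small-lem}(b) shows that $\beta-\lambda$ is a positive root. With the indices renumbered in increasing order, it gives these values of $x\mapsto x'$:
\[
\begin{array}{ll}
B_3:&(1,3)\mapsto(2,3),\quad[1,2]\mapsto[1],\quad[1,3]\mapsto[1](2,3);\\
D_4:&(1,3)\mapsto(1,2),\quad(2,4)\mapsto(3,4),\quad(1,4)\mapsto(1,2)(3,4),\quad[1,3]\mapsto[1,2],\\
&[2,3]\mapsto[1][2],\quad[1,4]\mapsto[1,2](3,4),\quad[2,4]\mapsto[1][2](3,4).
\end{array}
\]
If $l<i$, then $x=(i,j)$ and $x'=(k,j)$, so $k=i+1$.

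If $i<l<j$, then $\beta=e_j+e_l$. By \eqref{b2-eq}, $e_j\notin N(w)$, so $e_l\in N(w)$ by Lemma~\ref{cover-lem}. By \eqref{b2-eq} again, $k<l$ whenever $k$ is present. The list then gives $x'=x''\cdot(l,j)$, with $x''$ moving only coordinates below $l$. If $l>j$, put $x''=x'$.

In both cases $\ellhat(x'')$ is determined by $x$ and $t$. When $x=(i,j)$, the element $x''$ is $1$ or $(i,k)$ with $k>i$. When $x=[i,j]$, it is $[i]$, or $[k][i]$ with $k<i$, or $[i,k]$ with $k>i$. The last three have ranks $i$, $i+k$, and $i+k-1$. For each $x$ the candidates have distinct ranks, so $x'$ is determined. This completes type $B_n$.

\medskip\noindent\emph{Type $F_4$.}
By the symmetry of the diagram, assume $\lambda$ is short. Choose coordinates with $\lambda=e_4$ and $0<e_1<e_2<e_3$. Each frame contains a simple root of $\Phi_y$, by Proposition~\ref{local-prop}(a). It is therefore one of
\[
\mathcal F_0=\{e_1,e_2,e_3\},\qquad \mathcal F_1=\{e_1,e_3\pm e_2\},\qquad \mathcal F_3=\{e_3,e_2\pm e_1\}.
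\]
If $\beta$ has integer coordinates, we pass to the adapted subgroup $B_4$ and use the previous cases. Otherwise Lemma~\ref{small-lem} gives $\beta=\frac12(\lambda+\epsilon_1e_1+\epsilon_2e_2+\epsilon_3e_3)$. Put $\mu=\beta-\lambda$.

For the frame $\mathcal F_0$, apply \eqref{d4-eq} to the short roots. If some $\epsilon_i$ is negative, then $i<3$ and $-t(e_3-e_i)=\lambda+e_{3-i}$. By \eqref{b2-eq}, neither $e_3-e_i$ nor $\lambda+e_{3-i}$ is inverted, contrary to Lemma~\ref{cover-lem}. So all signs are positive.

For the frame $\mathcal F_k$ with $k\in\{1,3\}$, let $\kappa=2\beta-\lambda-\epsilon_ke_k$. The roots in the span of $\lambda,e_k,\kappa$ define an adapted subgroup of type $B_3$. The three cases listed above for $B_3$ show that $\kappa>0$ and that
\begin{equation}\label{f4-eq}
\text{either }\lambda>e_k,\quad\text{or else }\lambda+e_k>\kappa\text{ and }x'=s_{e_k-\mu}.
\end{equation}
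Since two different frames occur, we conclude that $\epsilon_2=\epsilon_3=1$.

Let $i<j$ be the two indices in $\{1,2,3\}$ other than $k$. By \eqref{b2-eq}, an atom with frame $\mathcal F_k$ does not invert $e_i$. If $\beta-e_i>0$, it must therefore invert $\beta-e_i$. By Lemma~\ref{small-lem}(a), $x$ is then an end generator for the span of $\lambda,e_k,e_j-e_i$. This means that
\begin{equation}\label{f4b-eq}
e_k-\lambda>e_j-e_i.
\end{equation}
For $k=1$, \eqref{f4-eq} forces $\lambda>e_1$. Then $\beta-e_2>0$, and \eqref{f4b-eq} gives a contradiction.

So the two frames are $\mathcal F_0$ and $\mathcal F_3$, all signs are positive, and \eqref{f4b-eq} holds with $k=3$. Hence $\lambda<e_3$ and $e_1<e_2<\mu<e_3$. Now \eqref{d4-eq} and \eqref{f4-eq} both give $x'=s_{e_3-\mu}$.

\medskip\noindent\emph{Type $H_4$.}
Name the roots of $\Phi_y$, which has type $H_3$, as above. By Lemma~\ref{h3-lem}(d), we may assume $B(w)=\{a,c,h\}$ and $B(w')=\{b,m,n\}$. Then
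\[
b,q,r\notin N(w)\qquad\text{and}\qquad a,c,p\notin N(w').
\]
For either atom, each root lies in an adapted subsystem of one of two kinds. The first is the system $D_4$ containing $\lambda$ and the frame. The second is a system $H_3$ spanned by $\lambda$ and two frame roots. The ordered pairs $(\xi,\eta)$ are $(a,h),(h,c),(c,a)$ for $w$, and $(b,n),(n,m),(m,b)$ for $w'$. We write $X_{++}(\xi,\eta)$, and so on, to specify the pair.

For both atoms, $\beta$ must be allowed by \eqref{d4-eq} or Lemma~\ref{h3-lem}(c). Three roots allowed for $w$ are not allowed for $w'$, namely
\[
Y_{++}(c,a)=Y_{-+}(b,n),\qquad Y_{+-}(a,h)=\tfrac12(\lambda+m-n-b),\qquad Y_{+-}(c,a)=\tfrac12(\lambda+n-m-b).
\]
Discarding these, and the roots of the form $X_{--}$ for either frame, leaves the cases below. In each we use Lemmas~\ref{cover-lem} and \ref{h3-lem}, and the fact that $x$ is not simple in an adapted subsystem containing $\beta$.
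\begin{enumerate}
\item Let $\beta=X_{++}(a,h)=X_{++}(n,m)$. Then $-tp=\frac12(\lambda+b+m+n)\in N(w')$. By Lemma~\ref{small-lem}(a), either $n>m+b+\lambda$ or $m>n+b+\lambda$. The first inequality gives $Y_{+-}(a,h)<0$. The second gives $Y_{-+}(a,h)<0$ and $\ph\lambda<a$, hence $Z_{+-}(a,h)<0$. Either makes $x$ simple.

\item Let $\beta=X_{-+}(a,h)=X_{++}(b,n)$. Then $-tb=X_{++}(h,c)\in N(w)$. As $Y_{+-}(h,c)>0$, the root $\rho=-X_{-+}(h,c)$ is positive and not in $N(w)$. But $-t\rho=Y_{+-}(c,a)=Y_{+-}(b,n)+\ph c$ is also positive and not in $N(w)$.

\item Let $\beta=X_{++}(h,c)=X_{-+}(b,n)$. Then $-tc=Y_{++}(n,m)\in N(w')$. As $Y_{+-}(n,m)>0$, we get $Z_{-+}(n,m)<0$. Hence $Z_{-+}(h,c)=Z_{-+}(n,m)-a-b<0$, which makes $x$ simple.

\item Let $\beta=X_{+-}(h,c)=X_{++}(m,b)$. Then $-tq=X_{-+}(c,a)=X_{-+}(m,b)+\ph a$ is positive, but neither it nor $q$ lies in $N(w)$.

\item Let $\beta=X_{++}(c,a)=X_{+-}(m,b)$. Then $-tc=X_{-+}(c,a)=X_{-+}(n,m)$ is positive, but neither it nor $c$ lies in $N(w')$.

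\item Let $\beta=X_{+-}(c,a)=X_{+-}(n,m)$. Both atoms give $x'=txt$.

\item Let $\beta=X_{-+}(c,a)=X_{-+}(n,m)$. The involution $y$ sends $-ta=Y_{-+}(c,a)$ to $Y_{+-}(c,a)>0$. So $-ta\notin N(w')$, and $-ta$ must be negative. Then $Y_{-+}(n,m)<Y_{-+}(c,a)<0$, and both atoms give $x'=txt$.

\item Let $\beta=\frac12(\lambda+h+a+c)$. Then $-ta=Y_{+-}(n,m)$ is positive, but neither it nor $a$ lies in $N(w')$.

\item Let $\beta=\frac12(\lambda+h\pm(a-c))$. The positive root $\frac12(\lambda+h-a-c)$ equals $-ta$ or $-tc$, so it lies in $N(w')\subset N(y)$. Thus $h>a+c+\lambda$, which makes $x$ simple.

\item Let $\beta=Y_{++}(h,c)=Y_{++}(n,m)$. Then $-tr=Y_{++}(c,a)\in N(w)$. Since $X_{-+}(c,a)=X_{-+}(n,m)<0$, we have $c>\ph a$, and so $Y_{+-}(c,a)>0$. Hence $Z_{-+}(n,m)=Z_{-+}(c,a)<0$, which makes $x$ simple.
\end{enumerate}
Each case is impossible or gives $z=z'$. This completes the proof.
\end{proof}

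\end{document}
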